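\pdfoutput=1
\documentclass[cleveref]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[vlined]{algorithm2e}
\DontPrintSemicolon
\SetKwProg{algo}{Algorithm}{:}{}
\def\Sdec{S_{\mathrm{dec}}}
\def\QN{Q_{\mathrm{next}}}
\def\OO{\mathcal{O}}
\def\E{\mathbb{E}}
\def\syn{\mathrm{syn}}

\title{A simpler proof of the space-time-robustness trade-off for set reconciliation}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A simpler proof of the trade-off for set reconciliation}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Sketching and sampling}
\keywords{set reconciliation, invertible Bloom lookup tables, peeling, expansion}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a small set from a hash table whose buckets hold only the XOR of their keys. The decoder of such a table can make mistakes. Belazzougui, Kucherov and Walzer (ICALP 2024) proved that its output is wrong in more than $r$ keys with probability only $2^{-\Omega(r)}$, and derived a compact, fast and robust sketch for set reconciliation. We give a short proof of their result, for the same decoder and up to the same load threshold. Its main observation is that a round of peeling at most doubles the number of vertices of degree one. Hence a hypergraph that peels quickly is an expander, and mistakes of the decoder only have to be counted, not traced. The same tools show that the output is exactly right with probability $1-\OO(1/n)$ for a table of $n$ buckets, which slightly sharpens a theorem that the original proof imports.
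\end{abstract}

\section{Introduction}

In \emph{set reconciliation}, Alice and Bob hold sets of keys from a universe of size $U$. The sets may be huge, but they differ in at most $D$ keys. Each party computes a \emph{sketch} of its set, and the symmetric difference has to be recovered from the two sketches alone. A good sketch takes little more than $D\log U$ bits, is quick to update and to decode, and rarely fails.

This paper is about the solution of Belazzougui, Kucherov and Walzer \cite{BKW24}. It takes about $1.22D\log U+r\log U$ bits, is decoded in expected time $\OO(D)$, and fails with probability $2^{-\Omega(r)}$. The construction is easy to describe: a hash table recovers nearly all of the difference, and a small error-correcting code repairs the rest. The hard part is to show that the table leaves few errors. We keep the construction and simplify that part.

\subsection{Prior work}

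Algebraic sketches \cite{MTZ03,DORS08} never fail but are slow to update and decode. Invertible Bloom Lookup Tables (IBLTs) \cite{EG11,GM11,EGUV11} are decoded in linear time by \emph{peeling} a random hypergraph, and fail with polynomially small probability. Houen, Pagh and Walzer \cite{HPW23} removed the counters and checksums from the buckets. Their decoder is occasionally misled, by what they call \emph{anomalies}, into inserting a key. They prove that it nevertheless succeeds with probability $1-\widetilde{\OO}(1/n)$.

Paper \cite{BKW24} bounds the damage in the remaining cases. It controls two kinds of anomalies separately, one by a guessing game and the other by a lemma of \cite{HPW23}. For the early rounds of decoding, it truncates degrees and follows the influence of each anomaly through its neighbourhood. For the late rounds, it shows that the number of occupied buckets decays geometrically, does so before a time limit expires, and stays small afterwards.

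Later work obtains other trade-offs by changing the sketch. Stuffed IBLTs \cite{KPW26} confine anomalies to small subtables through several layers of partitioning. The sketch of \cite{XYZ26} uses buckets that can release several keys, and that of \cite{LXYZ26} approaches the counting bound by a recursive construction. We know of no other proof of the error bound of \cite{BKW24}.

Several of our ingredients are borrowed. Union bounds in which one key of an anomaly is determined by the others come from \cite{HPW23}. The idea that the decoder has to guess hash values it has not yet seen comes from \cite{BKW24}, as does the use of McDiarmid's inequality in this setting. The analysis of constantly many peeling rounds is classical \cite{LMS98,Mol05}, and so is its combination with the expansion of small sets \cite{LMSS01,BM01}. That expansion lets a decoder outrun its own mistakes is the principle behind expander codes \cite{SS96}.

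\subsection{Our contribution: overview}

We show that below the peeling threshold, and with exponentially small failure probability, \emph{every} sufficiently large subset of the keys has linearly many buckets of degree one. The usual union bound gives this for subsets of size up to $\delta n$. For larger subsets we obtain it from a deterministic doubling inequality (\cref{lem:doubling}). Since the property holds for all subsets at once, it does not matter which of them the decoder is left with, or where its mistakes occur. One count of insertions against removals then covers the whole execution. \Cref{tab:comparison} compares the two proofs.

\begin{table}[h]
\centering\small
\begin{tabular}{p{0.17\textwidth}p{0.43\textwidth}p{0.29\textwidth}}
\toprule
\bfseries Task & \bfseries Proof in \cite{BKW24} & \bfseries This paper\\
\midrule
few mistakes & guessing game and a lemma of \cite{HPW23} & one exponential moment\\
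effect of mistakes & degree truncation, good vertices, spread through neighbourhoods & each key spoils at most three buckets\\
progress & early phase, geometric decay, bound on the number of rounds, stability & one count of steps\\
exact recovery & main theorem of \cite{HPW23} & one union bound\\
\bottomrule
\end{tabular}
\caption{Where the proofs differ. Both also use the classical peeling recursion, McDiarmid's inequality and a union bound over small sets.}
\label{tab:comparison}
\end{table}

\Cref{sec:iblt} defines the table and its decoder. \Cref{sec:guarantees} proves the error bound, which is complete by the end of \cref{sec:proof-ii}. In \cref{sec:proof-i} we also prove the exact recovery statement that \cite{BKW24} quotes from \cite{HPW23}, so that no result of either paper is assumed. \Cref{sec:bch,sec:stash} deduce the trade-off for set reconciliation.

\section{Set reconciliation with checksum-free IBLTs}
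\label{sec:iblt}

\subparagraph{Definition of the table.}
Keys are the $U=2^w-1$ non-zero strings of $w$ bits. We write $\log U$ for $w$ and assume that a key fits in a machine word. Let $h_1,h_2,h_3$ be independent, fully random functions from keys to $[n]$, and let $h(x)=\{h_1(x),h_2(x),h_3(x)\}$. The IBLT of a set $S$ is the array of $n$ \emph{buckets} in which $A[i]$ is the XOR of all $x\in S$ with $i\in h(x)$. To \emph{toggle} $x$ is to XOR it into the buckets in $h(x)$. This removes $x$ if it is present and inserts it otherwise. The XOR of two IBLTs is the IBLT of the symmetric difference, so reconciliation reduces to recovering a small set from its table.

\subparagraph{Decoding.}
Bucket $i$ \emph{looks pure} if $A[i]\neq0$ and $i\in h(A[i])$. \Cref{fig:decode} shows the decoder. Both $Q$ and $\QN$ are sets, and $Q$ is traversed in any order determined by the execution so far. With lists and membership bits for the two sets, the running time is $\OO(n)$.

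\begin{figure}[h]
\begin{algorithm}[H]
\algo{\texttt{\upshape decode}}{
  $\Sdec\gets\varnothing$; \ $Q\gets\{i\in[n]\mid i\text{ looks pure}\}$\;
  \While{$Q\neq\varnothing$}{
    $\QN\gets\varnothing$\;
    \For{$i\in Q$}{
      \If{$i$ looks pure}{
        $x\gets A[i]$; \ toggle $x$; \ $\Sdec\gets\Sdec\triangle\{x\}$\;
        $\QN\gets\QN\cup\{j\in h(x)\mid j\text{ looks pure}\}$\;
        \lIf{$2n$ toggles have been made}{\Return $\Sdec$}
      }
    }
    $Q\gets\QN$\;
  }
  \Return $\Sdec$\;
}
\end{algorithm}
\caption{The decoder of \cite{HPW23}, with the time limit introduced in \cite{BKW24}.}
\label{fig:decode}
\end{figure}

The number of buckets needed per key is the peeling threshold \cite{Mol05},
\begin{equation}
\label{eq:c3}
c_3=\max_{\lambda>0}\frac{3(1-e^{-\lambda})^2}{\lambda}=1.22179\ldots
\end{equation}

\section{Guarantees for the Decoder}
\label{sec:guarantees}

Throughout, $S$ is a fixed set of $m$ keys, and hidden constants depend only on $\varepsilon$.

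\begin{theorem}
\label{thm:inner}
Fix $\varepsilon>0$. If $n>(c_3+\varepsilon)|S|$, then the output of \texttt{\upshape decode} on the IBLT of $S$ satisfies
\begin{enumerate}[(i)]
\item $\Pr[\Sdec\neq S]=\OO(1/n)$,
\item $\Pr[|S\triangle\Sdec|>r]=2^{-\Omega(r)}$ for all $r\geq1$.
\end{enumerate}
\end{theorem}

This is Theorem~2 of \cite{BKW24}, except that (i) is stated there with $\widetilde{\OO}(1/n)$ and (ii) for $r=o(n)$. We prove (ii) in the form $\OO(2^{-\beta r})$ with a constant $\beta>0$. For large $n$, the geometric mean of this bound and (i) is at most $2^{-\beta r/2}$, so the leading constant is immaterial.

\subparagraph{Steps and rounds.}
At every moment the table stores the set $X=S\triangle\Sdec$. A \emph{step} toggles one key, and is either a \emph{removal} from $X$ or an \emph{insertion} into $X$. A \emph{round} is an iteration of the while loop. It is \emph{complete} unless the time limit ends it. If the loop exits with $Q=\varnothing$, we count one last complete round, which has no steps.

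\begin{lemma}
\label{lem:queue}
If bucket $i$ looks pure at the start of a complete round, then some key hashing to $i$ is toggled during that round.
\end{lemma}
\begin{proof}
It suffices that $i\in Q$: if no such key is toggled before the turn of $i$, then $A[i]$ is toggled. For the first round, $i\in Q$ by definition. For a later one, some key hashing to $i$ was toggled in the preceding round, since otherwise $i$ already looked pure at its start and induction gives a contradiction. The last such step put $i$ into $\QN$.
\end{proof}

\subsection{The role of anomalies}

Let $W$ be the list that begins with the keys of $S$ and continues with all other non-zero values ever held by a bucket, in order of first appearance. There are $n$ initial values and at most three new ones per step, so $|W|\leq m+n+6n\leq8n$. We always have $X\subseteq W$. We picture the three hash values of a key as \emph{balls} thrown into buckets.

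An \emph{anomaly} with \emph{centre} $i$ is a non-empty set of keys of $W$ that all hash to $i$ and have XOR zero. It has at least three elements, as keys are distinct and non-zero. If a step at bucket $i$ inserts $y$, then $y$ and the stored keys hashing to $i$ form an anomaly with centre $i$.

Let $b$ be the number of balls of $W$ that lie in centres, and let $Z$ be the set of keys owning these balls. Only keys of $Z$ are ever inserted, and a round makes at most one step at each centre. Therefore:
\begin{equation}
\label{eq:basic}
\begin{gathered}
|Z|\leq b,\qquad\text{each round has at most $b$ insertions,}\\
\text{$X\setminus Z$ is a subset of $S$ and never gains a key.}
\end{gathered}
\end{equation}

\subsection{Proof Outline}

Call a bucket \emph{private} for a set $T$ of keys if it holds exactly one of the $3|T|$ balls of $T$. Let $u(T)$ be the number of private buckets. A bucket that is private for $X$ looks pure.
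\begin{itemize}
\item In \cref{sec:centres} we show that $b$ has an exponential tail.
\item In \cref{sec:peeling,sec:expansion} we show that $u(T)=\Omega(|T|)$ for all $T\subseteq S$ with $|T|\geq r$, except with probability $2^{-\Omega(r)}$.
\item In \cref{sec:proof-ii} we conclude that, as long as $r$ keys outside $Z$ remain, three quarters of the steps in each complete round are removals. There are too few keys for this to go on for $2n$ steps, which proves (ii).
\item In \cref{sec:proof-i} we show that a round with few keys is very likely to reduce their number, which proves (i).
\end{itemize}

\subsection{Bounding the Load of Centres}
\label{sec:centres}

Reveal the at most $24n$ balls of $W$ one at a time, in the order of the list. The decoder hashes only values it has seen in a bucket. So each key of $W$ is determined by the balls of the keys before it, and each ball is uniform given all earlier ones.

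A \emph{predictor} is a fixed rule that may name a bucket before each throw. It knows the earlier outcomes, and thus also the key whose ball is next. Given the past, each prediction is right with probability $1/n$. Hence, for every predictor and every $j$,
\begin{equation}
\label{eq:predict}
\Pr[\text{it makes $j$ predictions and all are right}]\leq n^{-j}.
\end{equation}

\begin{lemma}
\label{lem:centres}
$\E[2^b]=\OO(1)$.
\end{lemma}
\begin{proof}
For each centre $i$, choose an anomaly with centre $i$ and let $y$ be its last key in $W$. Record
\begin{itemize}
\item an index $\sigma\in[3]$ with $h_\sigma(y)=i$,
\item the set $J\subseteq[24n]$ of the times at which all the other balls in bucket $i$ are thrown,
\item a subset $J'\subseteq J$ with one ball for each key of the anomaly other than $y$.
\end{itemize}
A \emph{description} assigns to each bucket either nothing or a triple $(\sigma,J,J')$. Its \emph{size} is the sum of $|J|+1$ over its triples. The recorded description has size $b$.

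Every description defines a predictor. For the triple of bucket $i$, it names $i$ at the times in $J$. Once the balls of $J'$ have been thrown, it computes the XOR $y$ of their keys, and it names $i$ for ball $\sigma$ of $y$ when that ball comes up. (Conflicting instructions are resolved arbitrarily.) If the description is the recorded one, this predicts exactly the $b$ balls in centres, all correctly. By \eqref{eq:predict}, a given description of size $j$ is therefore recorded with probability at most $n^{-j}$. The sum of $(2/n)^{\text{size}}$ over all descriptions factorises over the buckets, so
\[
\E[2^b]\leq\Big(1+3\sum_{J\subseteq[24n]}2^{|J|}\big(\tfrac2n\big)^{|J|+1}\Big)^n
=\Big(1+\tfrac6n\big(1+\tfrac4n\big)^{24n}\Big)^n\leq\exp(6e^{96}).\qedhere
\]
\end{proof}

\subsection{A Constant Number of Peeling Rounds}
\label{sec:peeling}

This subsection and the next concern only the hash values of $S$; the decoder plays no part. Let $P(T)$ be the result of deleting from $T$, simultaneously, all keys that have a ball in a bucket private for $T$. The map $P$ is monotone: if $x\in T\subseteq T'$ and a bucket of $x$ is private for $T'$, then it is private for $T$.

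\begin{lemma}[Doubling]
\label{lem:doubling}
For all $T\subseteq S$ and $R\in\mathbb N$ we have $|T|\leq|P^R(S)|+2^Ru(T)$.
\end{lemma}
\begin{proof}
Passing from $T$ to $P(T)$ deletes at most $u(T)$ keys and empties all private buckets. A deleted key has at most two balls in other buckets, so it creates at most two new private buckets. Thus $u(P(T))\leq2u(T)$. It follows that $R$ applications of $P$ delete at most $(1+2+\dots+2^{R-1})u(T)$ keys from $T$. The remaining keys lie in $P^R(T)\subseteq P^R(S)$.
\end{proof}

The value of $c_3$ enters only through the following classical fact \cite[Lemma~3]{Mol05}. We recall the standard argument \cite{LMS98,Mol05}.

\begin{lemma}
\label{lem:molloy}
For every $\eta>0$ there is $R=R(\varepsilon,\eta)$ such that $\E|P^R(S)|\leq\eta n$ for all large $n$.
\end{lemma}
\begin{proof}
Let $\alpha=1/(c_3+\varepsilon)$. By monotonicity we may add dummy keys until $m=\lfloor\alpha n\rfloor$. Explore the surroundings of a key to a fixed depth, starting from two of its buckets. The number of further balls in each bucket reached is binomial with mean $3\alpha+o(1)$, and the probability of meeting any key or bucket twice is $o(1)$. So the explored structure converges in distribution to the tree in which each key has two child buckets, and each bucket has an independent $\mathrm{Poisson}(3\alpha)$ number of child keys.

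In this tree, call every key \emph{$0$-blocked}, and call a key \emph{$(j+1)$-blocked} if both of its child buckets have a $j$-blocked child. By induction, a key that survives $j$ applications of $P$ is $j$-blocked. The probability $p_j$ of being $j$-blocked satisfies $p_0=1$ and, by \eqref{eq:c3},
\[
p_{j+1}=(1-e^{-3\alpha p_j})^2\leq c_3\alpha\,p_j.
\]
Hence $\E|P^R(S)|\leq((c_3\alpha)^R+o(1))n$, and $c_3\alpha<1$.
\end{proof}

\subsection{Expansion of All Subsets}
\label{sec:expansion}

Throw the balls of a set $T$ one by one, and let $\kappa(T)$ count the \emph{collisions}, that is, the balls landing in a bucket already hit by $T$. A collision destroys at most one private bucket and every other ball creates one, so
\begin{equation}
\label{eq:collisions}
u(T)\geq3|T|-2\kappa(T).
\end{equation}
We also use McDiarmid's inequality \cite{McD89}: if $Y$ is a function of $N$ independent random variables, and changing one of them changes $Y$ by at most $d$, then $\Pr[Y\geq\E Y+s]\leq\exp(-2s^2/(Nd^2))$ for all $s>0$.

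\begin{lemma}
\label{lem:expansion}
There is a constant $\gamma\in(0,1)$ such that, for every $r\geq1$, with probability $1-\OO(2^{-\gamma r})$ all $T\subseteq S$ with $|T|\geq r$ have $u(T)\geq\gamma|T|$.
\end{lemma}
\begin{proof}
We may assume that $r\leq n$ and that $n$ is large. Let $\delta=\frac13(48e)^{-4}$.

\emph{Sets of size $t\leq\delta n$.} If $u(T)<t/2$, then $\kappa(T)>5t/4$ by \eqref{eq:collisions}. Each ball collides with probability at most $3t/n$, whatever the earlier ones did. So such a set exists with probability at most
\[
\binom mt2^{3t}\Big(\frac{3t}n\Big)^{5t/4}\leq\Big(24e\Big(\frac{3t}n\Big)^{1/4}\Big)^t\leq2^{-t}.
\]
The sum over $t\geq r$ is $\OO(2^{-r})$.

\emph{Sets of size above $\delta n$.} Take $R$ from \cref{lem:molloy} with $\eta=\delta/4$, and put
\[
Y=\max_{T\subseteq S}\big(|T|-2^Ru(T)\big).
\]
By \cref{lem:doubling}, $\E Y\leq\E|P^R(S)|\leq\delta n/4$. Moving one of the $3m$ balls changes each $u(T)$ by at most $2$, and hence $Y$ by at most $2^{R+1}$. By McDiarmid's inequality, $Y\leq\delta n/2$ except with probability $2^{-\Omega(n)}$. In that case every $T$ with $|T|>\delta n$ has $u(T)\geq2^{-R-1}|T|$.

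A small enough $\gamma$ serves for both ranges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inner}(ii)}
\label{sec:proof-ii}

Let $\mathcal E_r$ be the event that $b\leq\gamma r/15$ and that the conclusion of \cref{lem:expansion} holds. By \cref{lem:centres}, Markov's inequality and \cref{lem:expansion}, it fails with probability $\OO(2^{-\gamma r/15})$. Assume $\mathcal E_r$. We show that $|X|<2r$ when the decoder returns, which gives (ii) after rescaling $r$.

Call a round \emph{large} if it starts with $|X\setminus Z|\geq r$, and \emph{small} otherwise. At the start of a large round, $X\setminus Z\subseteq S$ has at least $\gamma r$ private buckets. The keys of $Z$ hash to at most $3b\leq\gamma r/5$ of them, and the others look pure. A toggled key hashes to at most three buckets. So by \cref{lem:queue}, a complete large round has at least $4\gamma r/15\geq4b$ steps. In particular it has a step, and by \eqref{eq:basic} at most a quarter of its steps are insertions.

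Suppose that the time limit is reached after $s$ complete small rounds. Counting the complete large rounds, the complete small rounds and the interrupted round, at most $n/2+sb+b$ of the $2n$ steps are insertions. At the end we then have
\begin{equation}
\label{eq:count}
|X|=m-2n+2\cdot\#\text{insertions}\leq m-n+2b(s+1).
\end{equation}

If some round is small, then $|X|<r+b$ from there on, by \eqref{eq:basic}. If no round is small, then every complete round has a step, so the time limit is reached, and \eqref{eq:count} with $s=0$ gives $|X|\leq2b$. In both cases $|X|<2r$. \qed

\subsection{Proof of Theorem \ref{thm:inner}(i)}
\label{sec:proof-i}

A key is \emph{active} in a round if it belongs to $X$ at some moment of that round. A complete round \emph{stalls} if it has an active key and makes no more removals than insertions.

\begin{lemma}
\label{lem:stall}
Let $L=\OO(\log n)$. With probability $1-\OO(1/n)$, no round with at most $L$ active keys stalls.
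\end{lemma}
\begin{proof}
Suppose that such a round stalls. Form the bipartite multigraph of its active keys and their buckets, with one edge per ball. In some component, the keys undergo no more removals than insertions. Let $T$ be the key set of this component, $t=|T|$, $\kappa=\kappa(T)$, and let $a$ be the number of insertions of keys of $T$ in the round.

\emph{$T$ has many coincidences.} The insertions yield $a$ anomalies inside $T$ with distinct centres. Let $k$ be the rank over $GF(2)$ of their $a\times t$ incidence matrix. The $k$ columns of a column basis have a one in every row, and each column has at most three ones, so $a\leq3k$. We claim that
\begin{equation}
\label{eq:excess}
\xi:=\kappa+k-t\geq t/34.
\end{equation}
Every key with a bucket private for $T$ is toggled in the round. Indeed, otherwise it is present from the start, the bucket looks pure, and no other active key hashes there, contrary to \cref{lem:queue}. At most $2a$ steps concern $T$, so at most $2a$ keys have a private bucket. With \eqref{eq:collisions} this gives $3t-2\kappa\leq u(T)\leq6a\leq18k$. Moreover, the component has $3t$ edges and $4t-\kappa$ vertices, so $\kappa\geq t-1$, with equality only for a tree. In terms of $\xi$, these two inequalities read
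\[
t\leq2\xi+16k\qquad\text{and}\qquad k\leq\xi+1.
\]
If $\xi\geq1$, they give $t\leq18\xi+16\leq34\xi$, as claimed. If $\xi\leq0$, they force $k=1$ and $\xi=0$, so the component is a tree. As $k=1$, all $a$ anomalies consist of the same keys. Two centres would close a cycle, so $a=1$. At least three branches leave the centre, and each contains a leaf. Keys have degree three, so these leaves are private buckets, and they belong to three different keys. This contradicts the bound $2a=2$ and proves \eqref{eq:excess}.

\emph{Such a set is unlikely to exist.} Order $T$ as in $W$. Its \emph{shape} consists of the partition of its $3t$ balls by bucket, with a mark on one ball in the centre for each key of each of the $a$ anomalies. There are at most $(3t)^{3t}2^{3t}$ shapes, and the shape determines $\kappa$ and the incidence matrix. Gaussian elimination on this matrix expresses $k$ keys of $T$ as XORs of earlier keys of $T$. Specify the other $t-k$ keys by their positions in $W$, in at most $(8n)^{t-k}$ ways.

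Given the shape and these positions, a predictor recognises each key of $T$ before its balls are thrown, either by position or by value. It can thus predict all $\kappa$ collisions. By \eqref{eq:predict}, a given shape occurs with probability at most $(8n)^{t-k}n^{-\kappa}\leq8^tn^{-\xi}$. As $\xi$ is an integer, \eqref{eq:excess} bounds the total probability by
\[
\sum_{t=1}^{L}(12t)^{3t}\,n^{-\lceil t/34\rceil}.
\]
The terms with $t\leq34$ are $\OO(1/n)$. For large $n$, each of the others is at most $((12L)^{102}/n)^2$. So the sum is $\OO(1/n)$.
\end{proof}

To prove (i), let $r=\lceil(15/\gamma)\log_2n\rceil$ and $L=2r$. With probability $1-\OO(1/n)$, both $\mathcal E_r$ and the conclusion of \cref{lem:stall} hold. If $X$ ever becomes empty, then no bucket looks pure any more and the output is $S$. Suppose that it never does.

By \eqref{eq:basic}, the small rounds come after the large ones, and each has fewer than $2r$ active keys. So every complete small round decreases $|X|$, and there are $s\leq2r$ of them. Every complete round has a step, so the time limit is reached. But then \eqref{eq:count} gives $|X|\leq m-n+\OO(\log^2n)$, which is negative for large $n$ because $m<n/c_3$. This contradiction proves (i). \qed

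\section{Set reconciliation with BCH codes}
\label{sec:bch}

Identify keys with the non-zero elements of $GF(2^w)$. The \emph{syndrome} of capacity $r$ of a set $T$ is the string of $r\log U$ bits
\[
\syn(T)=\Big(\sum_{x\in T}x,\ \sum_{x\in T}x^3,\ \dots,\ \sum_{x\in T}x^{2r-1}\Big).
\]
It satisfies $\syn(T\triangle T')=\syn(T)\oplus\syn(T')$. A field multiplication takes $\OO(w)$ shifts and XORs, so a key can be toggled in time $\OO(r\log U)$. We use syndrome decoding as a black box.

\begin{theorem}[see \cite{DORS08}]
\label{thm:bch}
A set $T$ of at most $r$ keys can be recovered from $\syn(T)$, without error, in time $\OO(r^2\log^3U)$.
\end{theorem}

This is weaker by a factor of $\log U$ than the bound quoted in \cite{BKW24}, and suffices here. On other inputs we stop the algorithm when this time is used up.

\section{The IBLT with a stash}
\label{sec:stash}

The construction and the deduction in this section follow \cite{BKW24}. The sketch of $S$ has three parts:
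\begin{itemize}
\item the IBLT of $S$ with $n=\lfloor(c_3+\varepsilon)D\rfloor$ buckets,
\item the checksum $g(S)=\bigoplus_{x\in S}g(x)$, where $g$ is a fully random $r$-bit hash function independent of $h$,
\item the \emph{stash} $\syn(S)$, of capacity $r$.
\end{itemize}
All three are linear, so the XOR of two sketches is the sketch of the symmetric difference. The procedure \texttt{report} first runs \texttt{decode}. If $g(\Sdec)=g(S)$, it returns $\Sdec$. Otherwise it toggles the keys of $\Sdec$ in the stash, decodes the resulting syndrome to a set $T$, and returns $\Sdec\triangle T$.

\begin{theorem}
\label{thm:main}
Fix $\varepsilon>0$, and let $D\leq U$ and $r=\OO(\min(D/\log^2U,\log U))$. Then
\begin{itemize}
\item the sketch occupies at most $(c_3+\varepsilon)D\log U+r(1+\log U)=(c_3+\varepsilon)D\log U+o(D)$ bits,
\item a key is inserted or deleted in time $\OO(r\log U)$,
\item for $|S|\leq D$, \texttt{\upshape report} returns $S$ with probability $1-2^{-\Omega(r)}$,
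\item for $|S|\leq D$, \texttt{\upshape report} runs in expected time $\OO(D)$.
\end{itemize}
\end{theorem}
\begin{proof}
The first two items are immediate from the construction. For the others, note that \cref{thm:inner} applies with $\varepsilon/2$ once $D\geq2/\varepsilon$.

By \cref{thm:bch}, the answer can be wrong only if $|S\triangle\Sdec|>r$, or if $\Sdec\neq S$ and $g(S\triangle\Sdec)=0$. The first event has probability $2^{-\Omega(r)}$ by \cref{thm:inner}(ii). The second has probability at most $2^{-r}$, because $\Sdec$ does not depend on $g$.

Running \texttt{decode} and computing $g(\Sdec)$ takes time $\OO(D)$, since $|\Sdec|\leq2n$ and a checksum fits in $\OO(1)$ words. The stash is used only if $\Sdec\neq S$, which has probability $\OO(1/D)$ by \cref{thm:inner}(i). It then costs $\OO(Dr\log U+r^2\log^3U)=\OO(D^2)$ time. The expected total is $\OO(D)$.
\end{proof}

\section{Concluding remarks}

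The argument of \cref{sec:proof-ii} uses nothing about anomalies beyond \eqref{eq:basic}. It would apply equally if an adversary who knows the hash functions chose the set $Z$ and the insertions, subject to those limits. \Cref{lem:expansion} may therefore be useful for other peeling algorithms with unreliable purity tests.

We have not optimised constants, and those in \cref{lem:centres,lem:stall} are far too large to guide the choice of $r$ in practice. We have also not treated the signed variant of the sketch, which \cite{BKW24} outlines without formal proofs.

\end{document}
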